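\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\oo}{{\mathfrak o}}
\def\Nu{{\rm N}}
\def\Kappa{{\rm K}}
\def\Span{\mathrm{Span}}
\def\GL{\mathrm{GL}}
\def\tr{\mathrm{tr}}
\def\cov{\mathrm{covol}}
\def\rk{\mathrm{rank}}

\begin{document}

\title{The Order of the Structure Group of a Fibered Flat Orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ratcliffe and Tschantz described each geometric fibration of a compact, connected, flat $n$-orbifold as a product of two flat orbifolds divided by a structure group, which is finite exactly when an orthogonally dual fibration exists. We prove that every such fibration is affinely equivalent to one, with the same generic fiber and base, whose structure group has order at most $C^nn^{n/2}$, where $C$ is an absolute constant. Apart from the value of $C$, the bound is optimal: for each $n\geq 2$ there is a fibration for which the order cannot be made less than $4^mm!$, where $m=\lfloor n/2\rfloor$.

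We prove the same bound for towers of fibrations of any length. At the same time, the translation subgroup of the structure group can be made to have order at most $n^{n/2}$. For towers, this last bound is attained whenever $n$ is a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

By an {\it $n$-space group} we mean a discrete cocompact group $\Gamma$ of isometries of Euclidean space $E^n$. The quotients $E^n/\Gamma$ are the compact, connected, flat $n$-orbifolds. Ratcliffe and Tschantz \cite{R-T} showed that the geometric fibrations of $E^n/\Gamma$ come from the normal subgroups $\Nu$ for which $\Gamma/\Nu$ is again a space group.

In \cite{R-T-II} (see also \cite{R-T-Cal}) they obtained each of these fibrations by a generalized Calabi construction. The orbifold $E^n/\Gamma$ is a product of two flat orbifolds divided by a {\it structure group}, and this group is finite if and only if the fibration has an orthogonal dual. Its order depends on the flat metric. Already for $n=2$ the order can be infinite, or finite and arbitrarily large \cite[Examples 1 and 10]{R-T-II}. The question is therefore how small the structure group can be made within an affine equivalence class of fibrations.

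It can always be made finite. Averaging over the point group $\Pi$ gives an invariant rational complement to the fiber direction, as in Derdzinski and Piccione \cite{D-P}. The averaged projection has denominator dividing $|\Pi|$, which leads to the bound $|\Pi|^n=n^{O(n^2)}$ for the order. The existence of some bound in each dimension also follows from the finiteness theorem of \cite{R-T-B}. We know of no earlier bound that improves on averaging.

In this paper, we find the correct bound up to an exponential factor. We prove that every geometric fibration of a compact, connected, flat $n$-orbifold is affinely equivalent to one whose structure group has order at most
$$C^nn^{n/2},$$
with $C$ an absolute constant. No hypothesis is made on the fiber, the base, or the point group. We also exhibit a fibration for which the order is $4^mm!$, with $m=\lfloor n/2\rfloor$, for every flat metric. Thus the logarithm of the optimal bound is $\frac n2\log n+O(n)$. In particular, the bound is close to the square root of $2^nn!$, which is the order of the point group of the cubic lattice.

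Our main result, Theorem 4, is more general. It treats a tower of fibrations of any length, for which the Calabi construction has several factors, and the bound does not grow with the number of factors. It also bounds the order of the translation subgroup of the structure group by $n^{n/2}$. This bound is attained by a tower when $n$ is a power of $2$.

The order of the structure group has two main factors, one coming from the translation lattice and one from the point group. For towers, either can be about $n^{n/2}$, and the task is to show that they cannot be large together. In \S 3 we bound the first factor by the slopes of sublattices of the ring generated by $\Pi$. In \S 4 we show that, when the second factor is large, the Sylow subgroups of $\Pi$ supply sublattices of small slope. The two estimates cancel by Mertens' formula. The classification of finite simple groups is not used.

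Several of the tools are borrowed. Discriminants and maximal orders were used to control factorizations of abelian varieties by Masser and W\"ustholz \cite{M-W} and by R\'emond \cite{Rem}, and to bound indices of free sublattices by Johnston and Torzewski \cite{J-T}. The optimization over lattices in Lemma 4 resembles that of Hirai \cite{H}. Semistable lattices are due to Stuhler \cite{St} and Grayson \cite{G}. The facts on $p$-subgroups go back to Minkowski and Schur, and we take them from Serre \cite{Se}.

We do not determine the best exponential factor. Nor do we determine the optimal bound for a prescribed fiber dimension far from $n/2$.

\section{Geometric Fibrations and Structure Groups}

We first recall the setting of \cite{R-T,R-T-II}. The isometry $x\mapsto b+Bx$ of $E^n$ is denoted by $b+B$. Let $\Gamma$ be an $n$-space group, and put $\eta(b+B)=B$. Then $\Pi=\eta(\Gamma)$ is the {\it point group} and $L=\{b:b+I\in\Gamma\}$ is the {\it translation lattice} of $\Gamma$. A subspace $V$ of $E^n$ is {\it rational} if $L\cap V$ spans $V$. For a normal subgroup $\Nu$, the translation vectors of the translations in $\Nu$ span a rational $\Pi$-invariant subspace $\Span(\Nu)$.

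For any $\Pi$-invariant subspace $V$, define normal subgroups
$$\Gamma_V=\{\gamma\in\Gamma:\gamma x-x\in V\hbox{ for all }x\in E^n\},\qquad
\Pi_V=\{B\in\Pi:(B-I)E^n\subseteq V\}.$$
An element $b+B$ of $\Gamma$ lies in $\Gamma_V$ if and only if $b\in V$ and $B\in\Pi_V$. The elements of $\Pi_V$ fix pointwise every $\Pi$-invariant complement of $V$.

A normal subgroup $\Nu$ is {\it complete} if $\Nu=\Gamma_V$ for $V=\Span(\Nu)$. This is equivalent to $\Gamma/\Nu$ being a space group. In this case $E^n/\Gamma$ fibers over $(E^n/V)/(\Gamma/\Nu)$ with generic fiber $V/\Nu$, and all geometric fibrations arise in this way. Two fibrations are affinely equivalent if and only if the pairs $(\Gamma,\Nu)$ are conjugate by an affinity of $E^n$. These are Theorems 4, 5, 7, and 10 of \cite{R-T}.

\begin{theorem}[{\cite[Theorems 3--6]{R-T-II}}]
Suppose $\Nu$ is a complete normal subgroup of $\Gamma$, and put $V=\Span(\Nu)$ and $\Kappa=\Gamma_{V^\perp}$. The structure group $\Gamma/\Nu\Kappa$ acts effectively on each of $V/\Nu$ and $V^\perp/\Kappa$, and $E^n/\Gamma$ is isometric to the quotient of $V/\Nu\times V^\perp/\Kappa$ by the diagonal action. The structure group is finite if and only if $\Span(\Kappa)=V^\perp$, that is, if and only if the fibration has an orthogonal dual.
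\end{theorem}

\noindent{\bf Definition:}
A {\it tower} in $\Gamma$ is a chain $\{I\}=\Nu_0\subset\Nu_1\subset\cdots\subset\Nu_s=\Gamma$ of distinct complete normal subgroups. An {\it adapted decomposition} $W$ is a decomposition $E^n=W_1\oplus\cdots\oplus W_s$ into $\Pi$-invariant subspaces such that $W_1\oplus\cdots\oplus W_i=\Span(\Nu_i)$ for each $i$. It is {\it rational} if every $W_i$ is rational. Put
$$S(W)=\Gamma/(\Gamma_{W_1}\times\cdots\times\Gamma_{W_s}).$$
The {\it translation subgroup} $T(W)$ is the image in $S(W)$ of the group of translations of $\Gamma$.

\medskip
Exactly one adapted decomposition $V_1\oplus\cdots\oplus V_s$ is orthogonal. We call its group the {\it structure group} of the tower. The orbifold $E^n/\Gamma$ is the quotient of $V_1/\Gamma_{V_1}\times\cdots\times V_s/\Gamma_{V_s}$ by the diagonal action of this group. For $s=2$ we recover the structure group of Theorem 1. Two towers are {\it affinely equivalent} if an affinity of $E^n$ conjugates one to the other.

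\begin{lemma}
Up to isomorphism, the structure groups of the towers affinely equivalent to a given tower, together with their translation subgroups, are the pairs $(S(W),T(W))$ with $W$ adapted to the given tower. If $s=2$, each pair is realized without changing the generic fiber or the base.
\end{lemma}
\begin{proof}
Given $W$, let $\phi$ be the linear automorphism of $E^n$ that restricts on each $W_i$ to the orthogonal projection onto $V_i$. It commutes with $\Pi$, and so $\phi(b+B)\phi^{-1}=\phi b+B$ for $b+B\in\Gamma$. Hence $\phi\Gamma\phi^{-1}$ is a space group. As $\phi$ preserves each $\Span(\Nu_i)$, the conjugate tower has the same orthogonal decomposition. Moreover $\phi\Gamma_{W_i}\phi^{-1}=(\phi\Gamma\phi^{-1})_{V_i}$. Thus its structure group is $S(W)$, with translation subgroup $T(W)$. If $s=2$, then $\phi$ induces the identity on $V_1$ and on $E^n/V_1$, so the fiber and base are unchanged.

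Conversely, suppose that an affinity conjugates the given tower to a second tower. Pull back the orthogonal decomposition of the second tower by the linear part of the affinity. This gives an adapted decomposition $W$. The definition of $\Gamma_{W_i}$ is affinely invariant, and so the second tower has structure group $S(W)$ and translation subgroup $T(W)$.
\end{proof}

Let $v_p(H)$ be the exponent of the prime $p$ in the order of a finite group $H$. We use the following theorem of Schur \cite[Theorem 2]{Se}: if $H$ is a finite $p$-subgroup of $\GL(d,{\mathbb C})$ with rational traces, then
\begin{equation}\label{schur}
v_p(H)\leq\sum_{i\geq0}\left\lfloor\frac{d}{p^i(p-1)}\right\rfloor\leq\frac{dp}{(p-1)^2}.
\end{equation}

\begin{lemma}
An abelian quotient of a finite subgroup $H$ of $\GL(d,\Q)$ has order at most $\exp(2d)$.
\end{lemma}
\begin{proof}
Replace $H$ by a minimal subgroup that maps onto the given quotient. The kernel then lies in every maximal subgroup of $H$. Hence all maximal subgroups are normal, and $H$ is nilpotent. We show that $|H|\leq\exp(2d)$. Since $H$ embeds in the product of its images on the irreducible summands of $\Q^d$, we may assume that $H$ is irreducible.

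Let $z$ be the product of the primes dividing $|H|$, and let $p$ divide $z$. The center of $H$ generates a field and contains an element of order $z/p$. Hence $\Q^d$ is a vector space of dimension $d/\varphi(z/p)$ over the cyclotomic field $\Q(\zeta_{z/p})$, and $H$ acts linearly over this field. The traces of a Sylow $p$-subgroup lie in this field and in a cyclotomic field of $p$-power conductor, so they are rational. By (\ref{schur}), we have $v_p(H)\leq 2d/\varphi(z)$. Therefore $\log|H|\leq 2d\log z/\varphi(z)\leq 2d$.
\end{proof}

For an adapted decomposition $W$, define
$$Q(W)=\Pi/(\Pi_{W_1}\times\cdots\times\Pi_{W_s}).$$

\begin{lemma}
If $W$ is rational, then $T(W)\cong L/\bigoplus_i(L\cap W_i)$ and
$$|S(W)|\leq\exp(2n)\,|T(W)|\,|Q(W)|.$$
\end{lemma}
\begin{proof}
A product of elements of $\Gamma_{W_1},\ldots,\Gamma_{W_s}$ is a translation only if each factor is one. This gives the formula for $T(W)$. We also have $S(W)/T(W)\cong\Pi/\prod_i\eta(\Gamma_{W_i})$.

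On $\eta^{-1}(\Pi_{W_i})$, the map $b+B\mapsto b+W_i$ is a homomorphism into $E^n/W_i$ with kernel $\Gamma_{W_i}$. Hence $\Pi_{W_i}/\eta(\Gamma_{W_i})$ is abelian. The group $\Pi_{W_i}$ acts faithfully on $L\cap W_i$, so this quotient has order at most $\exp(2\dim W_i)$ by Lemma 2. Now multiply over $i$.
\end{proof}

\section{Lattices over Maximal Orders}

In this section, we bound $|T(W)|$ for a suitable $W$. For full lattices $X,Y$ in a vector space over $\Q$ or $\Q_p$, we put $[X:Y]=[X:X\cap Y]/[Y:X\cap Y]$. A product $XY$ of lattices is the additive group generated by the products of their elements.

We use these facts from \cite{Re}. Lattices may be prescribed prime by prime, provided that almost all localizations are left unchanged, and maximality of an order is a local property. If $D$ is a division algebra of finite dimension over $\Q_p$, with valuation ring $\oo$, then $\oo$-lattices are free and $M_k(\oo)$ is a maximal order. A finitely generated module without $\Z$-torsion over a maximal order in a semisimple $\Q$-algebra is projective.

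\begin{lemma}
Let $\A$ be a simple $\Q_p$-algebra, let $U$ be a nonzero $\A$-module, both of finite dimension, and let $M$ be a full $\Z_p$-lattice in $U$. There are a maximal order $\OO$ of $\A$ and an $\OO$-lattice $\widetilde M\supseteq M$ in $U$ such that
$$[\widetilde M:XM]\leq[\OO:X]^{\dim U/\dim\A}$$
for every full $\Z_p$-lattice $X$ in $\A$.
\end{lemma}
\begin{proof}
Identify $\A$ with $M_k(D)$, and $U$ with the space of $k\times l$ matrices over $D$. Then $\dim U/\dim\A=l/k$. For a full lattice $Y$ in a space of matrices over $D$, put $\lambda(Y)=\log[Y_0:Y]$, where $Y_0$ consists of the matrices with entries in $\oo$. For a full $\Z_p$-lattice $J$ in the space $D^k$ of row vectors, define
$$f(J)=\lambda(JM)/l-\lambda(J)/k.$$

Choose $a$ so that $M$ contains every matrix with entries in $p^a\oo$. Let $\mathfrak b$ be the right $\oo$-module generated by the entries of the vectors in $J$. Then $J\subseteq\mathfrak b^k$ and $JM\supseteq p^a\mathfrak b^l$, and so $f(J)\leq\lambda(p^a\oo)$. The values of $f$ are integer multiples of $(\log p)/kl$. Hence $f$ has a maximum.

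We have $\lambda(Y+Y')+\lambda(Y\cap Y')=\lambda(Y)+\lambda(Y')$. As $(J+J')M=JM+J'M$ and $(J\cap J')M\subseteq JM\cap J'M$, it follows that
$$f(J+J')+f(J\cap J')\geq f(J)+f(J').$$
Thus a sum of two maximizers is a maximizer. Also $f(uJ)=f(J)$ for each unit $u$ of $\oo$, and the local ring $\oo$ is additively generated by its units. Therefore some maximizer $J_0$ is a left $\oo$-module.

Write $J_0=\oo^kg$ and $J_0M=\oo^lh$, with $g,h$ invertible matrices over $D$. Change the identifications by $x\mapsto gxg^{-1}$ on $\A$ and $u\mapsto guh^{-1}$ on $U$. The new function is $J\mapsto f(Jg)$ plus a constant. We may thus assume that $J_0=\oo^k$ and $J_0M=\oo^l$. Let $\OO$ and $\widetilde M$ be the lattices of matrices over $\oo$ in $\A$ and $U$. Then $M\subseteq\widetilde M$, and $f(J)\leq f(J_0)=0$ for all $J$.

Given $X$, let $J_i$ be the lattice of $i$th rows of those matrices in $X$ whose first $i-1$ rows vanish. Then $\lambda(X)=\sum_i\lambda(J_i)$. The corresponding lattices for $XM$ contain $J_iM$. Hence
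$$\lambda(XM)\leq\sum_i\lambda(J_iM)\leq\frac lk\sum_i\lambda(J_i)=\frac lk\lambda(X).\qedhere$$
\end{proof}

From now on, $U=\Q L$, and $\Lambda$ and $\A$ are the $\Z$-span and the $\Q$-span of $\Pi$ in $\mathrm{End}(U)$. The algebra $\A$ is semisimple. Let $\epsilon_j$ be its primitive central idempotents, and put
$$d_j=\dim\epsilon_j\A,\qquad n_j=\dim\epsilon_jU.$$
Thus $\sum_jn_j=n$. For $w\geq0$, let $\epsilon(w)$ be the sum of those $\epsilon_j$ with $n_j/d_j>w$.

\begin{lemma}
For each $\Pi$-invariant full lattice $M$ in $U$, there are a maximal order $\OO$ of $\A$ and an $\OO$-lattice $\widetilde M\supseteq M$ in $U$ such that
$$\log[\widetilde M:M]\leq\int_0^\infty\log[\epsilon(w)\OO:\epsilon(w)\Lambda]\,dw.$$
\end{lemma}
\begin{proof}
Both sides are sums of local terms, so we may construct $\OO$ and $\widetilde M$ after completing at each prime $p$. For almost all $p$ the order $\Lambda$ is maximal at $p$, and there we take $\OO=\Lambda$ and $\widetilde M=M$. Fix any other prime, and replace all objects by their completions.

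Let $\theta_1,\ldots,\theta_q$ be the primitive central idempotents of the completed algebra. Number them so that the ratios $w_i=\dim\theta_iU/\dim\theta_i\A$ are nondecreasing. If $\theta_i\epsilon_j\neq0$, then $w_i=n_j/d_j$, because $(\epsilon_jU)^{d_j}\cong(\epsilon_j\A)^{n_j}$ already over $\Q$. Hence $\epsilon(w)=\sum_{w_i>w}\theta_i$.

Apply Lemma 4 to $\theta_iM$, to get $\OO_i$ and $\widetilde M_i$. Put $\OO=\bigoplus_i\OO_i$ and $\widetilde M=\bigoplus_i\widetilde M_i$. Define
$$\Lambda_i=\{\theta_ix:x\in\Lambda,\ \theta_kx=0\hbox{ for }k>i\},$$
and define $M_i$ from $M$ in the same way. Since $\Lambda M\subseteq M$, we have $\Lambda_i(\theta_iM)\subseteq M_i$. Therefore
$$\log[\widetilde M:M]=\sum_i\log[\widetilde M_i:M_i]\leq\sum_iw_i\log[\OO_i:\Lambda_i]
=\int_0^\infty\sum_{w_i>w}\log[\OO_i:\Lambda_i]\,dw.$$
The indices $i$ with $w_i>w$ form a final segment of $1,\ldots,q$. Thus the last integrand equals $\log[\epsilon(w)\OO:\epsilon(w)\Lambda]$.
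\end{proof}

Fix a $\Pi$-invariant, positive definite, rational form on $U$, and let $x^*$ denote the adjoint of $x$. Then $B^*=B^{-1}$ for $B\in\Pi$, so $\A^*=\A$. Each $\epsilon_j^*$ is a primitive central idempotent with $\epsilon_j\epsilon_j^*\neq0$, so $\epsilon_j^*=\epsilon_j$. Give $\A\otimes\R$ the inner product $\tr(xy^*)$, the trace being taken on $U$. Left and right multiplications by elements of $\Pi$ are isometries. Multiplication by a central idempotent of $\A$ is an orthogonal projection.

\medskip
\noindent{\bf Definition:}
The {\it slope} of a nonzero lattice $X$ in $\A$, of any rank, is $\cov(X)^{1/\rk X}$. Here the covolume is taken in the real span of $X$, and the zero lattice has covolume $1$. The lattice $X$ is {\it semistable} if no nonzero sublattice has smaller slope.

\medskip
For example, $\Z I$ is semistable of slope $\sqrt n$. Every nonzero lattice has a unique largest sublattice of least slope \cite{St,G}, and this sublattice is preserved by all isometries of the lattice. Consequently $X$ is semistable if some group of isometries of $X$ acts irreducibly on $\Q X$.

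\begin{lemma}
Suppose that, for each $j$, the order $\Lambda$ contains a semistable lattice $X_j$ of slope $\mu_j$ with $\epsilon_jX_j\neq0$. Then, for each nonzero central idempotent $\epsilon$ and each maximal order $\OO$ of $\A$,
$$[\epsilon\OO:\epsilon\Lambda]\leq\prod_{\epsilon\epsilon_j\neq0}\mu_j^{d_j}.$$
\end{lemma}
\begin{proof}
If $(x_i)$ is a basis of $\epsilon\OO$, then $\cov(\epsilon\OO)^2=|\det(\tr(x_ix_k))|$, since the involution $*$ of $\epsilon\A$ has determinant $\pm1$. This is a positive integer. Hence $[\epsilon\OO:\epsilon\Lambda]\leq\cov(\epsilon\Lambda)$.

Renumber so that $\epsilon=\epsilon_1+\cdots+\epsilon_q$ and $\mu_1\leq\cdots\leq\mu_q$. List all the lattices $BX_jB'$, with $B,B'\in\Pi$ and $j\leq q$, in order of nondecreasing $j$. Let $Y_i$ be the real span of the images under $\epsilon$ of the first $i$ terms. The last $Y_i$ is the span of $\epsilon\A$, as we check below. Then $\cov(\epsilon\Lambda)$ is the product of the covolumes of the orthogonal projections of $\epsilon\Lambda\cap Y_i$ to $Y_{i-1}^\perp$.

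Let the $i$th term be $X=BX_jB'$, and let $r=\dim Y_i/Y_{i-1}$. Let $\pi$ be multiplication by $\epsilon$ followed by projection to $Y_{i-1}^\perp$. The $i$th projected lattice contains $\pi X$ with finite index. The map $\pi$ does not increase lengths, and $X$ is isometric to $X_j$. Therefore
$$\cov(\pi X)\leq\cov(X)/\cov(X\cap\ker\pi)\leq\mu_j^r$$
by semistability. Thus $\cov(\epsilon\Lambda)\leq\prod_j\mu_j^{\delta_j}$, where $\delta_j$ is the dimension added by the terms coming from $X_j$.

The terms coming from $X_1,\ldots,X_j$ span a two-sided ideal of $\A$ that contains $\epsilon_1,\ldots,\epsilon_j$. Hence $\delta_1+\cdots+\delta_j\geq d_1+\cdots+d_j$, with equality for $j=q$. Since the $\mu_j$ are nondecreasing, partial summation gives $\prod_j\mu_j^{\delta_j}\leq\prod_j\mu_j^{d_j}$.
\end{proof}

\begin{theorem}
Under the hypothesis of Lemma 6, every tower in $\Gamma$ has a rational adapted decomposition $W$ with
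$$|T(W)|\leq\prod_j\mu_j^{n_j}.$$
\end{theorem}
\begin{proof}
Let $M$ be the dual of $L$ for the chosen form on $U$. By Lemmas 5 and 6, there are a maximal order $\OO$ and an $\OO$-lattice $\widetilde M\supseteq M$ with
$$\log[\widetilde M:M]\leq\int_0^\infty\sum_{n_j/d_j>w}d_j\log\mu_j\,dw=\sum_jn_j\log\mu_j.$$
The dual $L'$ of $\widetilde M$ is a module over the maximal order $\OO^*$. It is a sublattice of $L$ of index $[\widetilde M:M]$.

The groups $L'\cap\Span(\Nu_i)$ form a chain of $\OO^*$-submodules whose successive quotients are torsion-free, and hence projective. Thus $L'=L_1'\oplus\cdots\oplus L_s'$ as an $\OO^*$-module, with $L_1'\oplus\cdots\oplus L_i'=L'\cap\Span(\Nu_i)$. Let $W_i$ be the real span of $L_i'$. It is $\Pi$-invariant, since $\Q\OO^*=\A$. As $L\cap W_i\supseteq L_i'$, Lemma 3 gives $|T(W)|\leq[L:L']$.
\end{proof}

\noindent{\bf Remark 1.}
Take $X_j=\Z I$ for all $j$. The proof shows that a lattice of rank $n$ with a finite group of automorphisms has a sublattice of index at most $n^{n/2}$ that is a module over a maximal order of the algebra spanned by the group.

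\section{Sylow Subgroups of the Point Group}

We now find sublattices of $\Lambda$ whose slopes reflect the size of $Q(W)$. All implied constants are absolute. By (\ref{schur}), only primes $p\leq n+1$ divide $|\Pi|$.

Fix an odd prime $p\leq n+1$, and put $r=\lfloor n/(p-1)\rfloor$. Every finite $p$-subgroup of $\GL(n,\Q)$ embeds in the wreath product $C_p\wr S_r$ \cite[\S 1.4 and Theorem $1'$]{Se}. Intersecting a Sylow subgroup of $\Pi$ with the base group, we get an elementary abelian $p$-subgroup $G$ of $\Pi$ such that
\begin{equation}\label{sylow}
v_p(\Pi)-v_p(G)\leq v_p(r!)\leq n/(p-1)^2.
\end{equation}

Regard the characters of $G$ as linear forms $G\to\F_p$. The nonzero forms that occur in $U\otimes{\mathbb C}$ are closed under nonzero scalar multiples. Let $\X$ contain one of them from each proportionality class. The $\Q$-span of $G$ in $\A$ is a product of fields: possibly one copy of $\Q$, on which $G$ acts trivially, and one copy of $\Q(\zeta_p)$ for each $\chi\in\X$. In the latter, $g$ acts as $\zeta_p^{\chi(g)}$. Let $f_\chi\in\A$ be the identity element of this field, and put
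$$t_\chi=\dim f_\chi U.$$
Each $t_\chi$ is a positive multiple of $p-1$, and so $|\X|\leq n/(p-1)$.

\begin{lemma}
There is a subspace $R$ of $\mathrm{Hom}(G,\F_p)$, of dimension at most $n/((p-1)\sqrt p)$, with the following property. For each $\chi\in\X\setminus R$, the order $\Lambda$ contains a semistable lattice $X$ with $f_\chi\in\Q X$ and with slope at most $\sqrt{ct_\chi}$. Here $c\geq1$ is an absolute constant.
\end{lemma}
\begin{proof}
Put $h=\lfloor\sqrt p\rfloor$. For $i=1,\ldots,h+1$, let $\X_i$ be a maximal linearly independent subset of $\X\setminus(\X_1\cup\cdots\cup\X_{i-1})$. The sizes of these sets are nonincreasing. Hence the span $R$ of $\X_{h+1}$ has dimension at most $|\X|/(h+1)$, which gives the stated bound. Moreover $\X\subseteq\X_1\cup\cdots\cup\X_h\cup R$.

Let $\chi\in\X\setminus R$. Each set $\X_i\setminus\{\chi\}$ is the union of two subsets, neither of which has $\chi$ in its span. This is clear if $\chi$ is not in the span of the whole set. Otherwise, choose $\psi$ with nonzero coefficient in the expansion of $\chi$, and take $\{\psi\}$ and the rest of the set.

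Thus $\X\setminus\{\chi\}$ is covered by $2h+1$ subspaces that do not contain $\chi$. For each of them, choose an element of $G$ that is annihilated by the subspace but not by $\chi$. Call these elements $g_0,\ldots,g_{2h}$, and put
$$x=(I-g_0)(I-g_1)\cdots(I-g_{2h})\in\Lambda.$$
Then $x$ vanishes in every field factor except that of $\chi$. Let $X$ be the $\Z$-span of $xG$. Inside that factor, $X$ is the ideal $(1-\zeta_p)^{2h+1}\Z[\zeta_p]$, and the inner product is $\frac{t_\chi}{p-1}\mathrm{Tr}_{\Q(\zeta_p)/\Q}(y\bar z)$.

The group $G$ acts on $X$ by isometries and irreducibly on $\Q X$, so $X$ is semistable. The ring $\Z[\zeta_p]$ has discriminant $\pm p^{p-2}$, and $1-\zeta_p$ has norm $p$. Hence
$$\cov(X)^2=\left(\frac{t_\chi}{p-1}\right)^{p-1}p^{p-2}\,p^{4h+2}.$$
The square of the slope is therefore $t_\chi\cdot\frac p{p-1}\,p^{(4h+1)/(p-1)}$. The factor after $t_\chi$ is bounded independently of $p$.
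\end{proof}

Choose $G$ and $R$ once for each odd prime $p\leq n+1$, and write $\X_p'$ for the resulting set $\X\setminus R$.

\medskip
\noindent{\bf Definition:}
For each $j$, let $\tau_j$ be the minimum of $n$ and of all the numbers $t_\chi$ such that $\chi\in\X_p'$ for some $p$ and $\epsilon_jf_\chi\neq0$.

\medskip
The numbers $\tau_j$ do not depend on a tower or a decomposition. Now let $W$ be any rational adapted decomposition. Let $\rho_i:\Pi\to\GL(W_i)$ be restriction, and put $Q=Q(W)$ and $Q_i=\rho_i(\Pi)/\rho_i(\Pi_{W_i})$. Then $Q$ embeds in $Q_1\times\cdots\times Q_s$, and it meets each factor $Q_i$ trivially. Indeed, if $B\in\Pi$ is trivial in $Q_k$ for all $k\neq i$, then multiplying $B$ by suitable elements of these $\Pi_{W_k}$ gives an element of $\Pi_{W_i}$.

\begin{lemma}
There is a positive integer $z\leq\exp(2n)$ such that, for every prime $p$ and every $p$-subgroup $H$ of $Q$,
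$$2v_p(H)\leq v_p(z)+\sum_iv_p(H_i),$$
where $H_i$ is the image of $H$ in $Q_i$.
\end{lemma}
\begin{proof}
For any subgroup $H$ of $Q$, let $H_i^-$ be the image in $Q_i$ of the group of elements of $H$ that are trivial in $Q_k$ for all $k<i$. Define $H_i^+$ likewise, with $k>i$. Then
$$|H|=\prod_i|H_i^-|=\prod_i|H_i^+|,\qquad |H_i^-|\,|H_i^+|\leq|H_i|\,|H_i^-\cap H_i^+|.$$

A commutator of elements of these two kinds is trivial in $Q_k$ for all $k\neq i$, and hence is trivial. Taking $H=Q$, we see that $Q_i^-\cap Q_i^+$ is abelian. It is a quotient of a subgroup of $\rho_i(\Pi)$, so its order $z_i$ is at most $\exp(2\dim W_i)$ by Lemma 2. If $H$ is a $p$-group, then $H_i^-\cap H_i^+$ is a $p$-subgroup of $Q_i^-\cap Q_i^+$. The lemma follows with $z=\prod_iz_i$.
\end{proof}

\begin{theorem}
Every rational adapted decomposition $W$ satisfies
$$\log|Q(W)|\leq\frac12\sum_jn_j\log\frac n{\tau_j}+O(n).$$
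\end{theorem}
\begin{proof}
Fix an odd prime $p\leq n+1$. Let $a$ be the number of $\chi\in\X_p'$ with $t_\chi=p-1$, and let $b$ be the number with $t_\chi\geq2(p-1)$. Let $G_0$ be the subgroup of $G$ annihilated by $R$ and by the latter $b$ forms. Its index is at most $p^{\dim R+b}$.

Only the former $a$ members of $\X$ can be nonzero on $G_0$. Each of them occurs in exactly one $W_i$, because the $W_i$ are rational and $t_\chi=p-1$. Hence $\sum_iv_p(\rho_i(G_0))\leq a$. Apply Lemma 8 to the image of $G_0$ in $Q$. With (\ref{sylow}) and Lemma 7, we obtain
\begin{equation}\label{local}
v_p(Q)\leq\frac n{(p-1)^2}+\frac n{(p-1)\sqrt p}+\frac{v_p(z)}2+\frac{a+2b}2.
\end{equation}

Now $t_\chi=\sum_j\dim\epsilon_jf_\chi U$, and $t_\chi\geq\tau_j$ whenever $\chi\in\X'_p$ and $\epsilon_jf_\chi\neq0$. The idempotents $f_\chi$ are mutually orthogonal, so $\sum_\chi\dim\epsilon_jf_\chi U\leq n_j$. Therefore
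$$a+2b=\sum_{\chi\in\X_p'}t_\chi\min\left(\frac2{t_\chi},\frac1{p-1}\right)
\leq\sum_jn_j\min\left(\frac2{\tau_j},\frac1{p-1}\right).$$

Multiply (\ref{local}) by $\log p$ and sum over $p$. The first three terms contribute $O(n)$. For $1\leq\tau\leq n$, the estimates of Chebyshev and Mertens give
$$\sum_{p\leq n+1}\min\left(\frac2\tau,\frac1{p-1}\right)\log p
\leq\frac2\tau\sum_{p\leq\tau}\log p+\sum_{\tau<p\leq n+1}\frac{\log p}{p-1}
\leq\log\frac n\tau+O(1).$$
Hence the last term contributes at most $\frac12\sum_jn_j\log(n/\tau_j)+O(n)$. Finally, $v_2(Q)\leq2n$ by (\ref{schur}).
\end{proof}

\section{The Order of the Structure Group}

We can now prove the main theorem.

\begin{theorem}
There is an absolute constant $C$ such that every tower in an $n$-space group is affinely equivalent to a tower whose structure group has order at most $C^nn^{n/2}$ and has a translation subgroup of order at most $n^{n/2}$.
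\end{theorem}
\begin{proof}
If $\tau_j=n$, take $X_j=\Z I$. Otherwise, take a form $\chi$ that realizes the minimum $\tau_j$. Let $X_j$ be whichever of $\Z I$ and the lattice of Lemma 7 has the smaller slope. In every case $X_j$ is semistable, $\epsilon_jX_j\neq0$, and $\mu_j^2\leq\min(n,c\tau_j)$.

By Theorem 2, there is a rational adapted decomposition $W$ with $|T(W)|\leq n^{n/2}$ and
$$\log|T(W)|\leq\frac12\sum_jn_j\log\tau_j+O(n).$$
By Lemma 3 and Theorem 3,
$$\log|S(W)|\leq\frac12\sum_jn_j\log\tau_j+\frac12\sum_jn_j\log\frac n{\tau_j}+O(n)=\frac n2\log n+O(n).$$
The theorem now follows from Lemma 1.
\end{proof}

\begin{corollary}
Every geometric fibration of a compact, connected, flat $n$-orbifold is affinely equivalent to one that has the same generic fiber and base, an orthogonal dual, and a structure group of order at most $C^nn^{n/2}$.
\end{corollary}
\begin{proof}
Apply Theorem 4 with $s=2$, together with Lemma 1 and Theorem 1.
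\end{proof}

The following examples show how close these bounds are to the truth.

\medskip
\noindent{\bf Example 1.}
Let $P$ be the plane group $pgg$, which appears in Example 12 of \cite{R-T-II}. It is generated by the integer translations, by $-I$, and by $(\frac12,\frac12)+\mathrm{diag}(1,-1)$. Its point group consists of the four diagonal sign matrices. An element of $P$ whose linear part is a reflection has translation vector in $(\frac12,\frac12)+\Z^2$.

Let $n\geq2$ and $m=\lfloor n/2\rfloor$. Let $\Gamma=P\wr S_m$ act on $(E^2)^m$. If $n$ is odd, take the product with $\Z$ acting on one more coordinate. Then $|\Pi|=4^mm!$. Let $V$ be the span of the first coordinate axes of the $m$ planes, and let $\Nu=\Gamma_V$.

The point group contains the map that is $-I$ on $V$ and $I$ on $V^\perp$. Hence $V^\perp$ is the only invariant complement of $V$. The description of the reflections shows that $\Gamma_V$ and $\Gamma_{V^\perp}$ consist of translations. Their product is the whole translation group. By Lemma 1, every fibration affinely equivalent to this one has structure group $\Pi$, of order $4^mm!$.

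\begin{corollary}
For $n\geq2$, let $\sigma(n)$ be the least integer such that every geometric fibration of a compact, connected, flat $n$-orbifold is affinely equivalent to one with a structure group of order at most $\sigma(n)$. Then
$$4^{\lfloor n/2\rfloor}\lfloor n/2\rfloor!\leq\sigma(n)\leq C^nn^{n/2},$$
and so $\log\sigma(n)=\frac n2\log n+O(n)$.
\end{corollary}
\begin{proof}
Combine Corollary 1, Example 1, and Stirling's formula.
\end{proof}

\noindent{\bf Example 2.}
Let $H=(\Z/2\Z)^r$ and $n=2^r$. Let $\Gamma=\Z H\rtimes H$ act on $\R H$, with $H$ as an orthonormal basis. The characters $\chi_1,\ldots,\chi_n:H\to\{\pm1\}$ give invariant lines $V_i$, spanned by the vectors $u_i=\sum_{h\in H}\chi_i(h)h$. These are the only invariant lines. Hence the tower $\Nu_i=\Gamma_{V_1\oplus\cdots\oplus V_i}$ has only one adapted decomposition.

The vectors $u_i$ are primitive in $\Z H$, mutually orthogonal, and of length $\sqrt n$. They therefore generate a sublattice of index $n^{n/2}$. By Lemmas 1 and 3, the translation subgroup of the structure group has order exactly $n^{n/2}$ for every affinely equivalent tower. Thus the second bound in Theorem 4 is attained.

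\medskip
\noindent{\bf Example 3.}
The bound for towers is also essentially optimal for flat manifolds. Let $\Delta$ be the product of $r$ Klein bottle groups, so that its point group is the group $H$ of Example 2. Then $\Z H\rtimes\Delta$, acting on $\R H\times E^{2r}$, is a torsion-free space group of dimension $n=2^r+2r$.

Take the tower whose first $2^r$ spans are those of Example 2, followed by the whole space. Every adapted decomposition begins with the same lines $V_i$. Hence the group $\Z H/\bigoplus_i\Z u_i$ embeds in $T(W)$ for every $W$. Every affinely equivalent tower therefore has a structure group of order at least
$$(2^r)^{2^{r-1}}=n^{n/2}\exp(-O(\log^2n)).$$

\noindent{\bf Remark 2.}
We expect that the lower bound in Corollary 2 gives the true value of $\sigma(n)$ up to a constant factor. Our method does not prove this.

\section{Applications}

The first application is algebraic and does not refer to a metric.

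\begin{corollary}
Let $\Nu$ be a normal subgroup of an $n$-space group $\Gamma$ such that $\Gamma/\Nu$ is a space group. Then $\Gamma$ has a normal subgroup $\Kappa$ with $\Nu\cap\Kappa=\{I\}$ and
$$[\Gamma:\Nu\times\Kappa]\leq C^nn^{n/2}.$$
The bound is optimal apart from the value of $C$.
\end{corollary}
\begin{proof}
We may assume that $\Nu$ is a nontrivial proper subgroup. Take $\Kappa=\Gamma_{W_2}$, with $W$ as in the proof of Theorem 4.

Conversely, suppose $\Kappa$ is normal, meets $\Nu$ trivially, and $\Nu\Kappa$ has finite index. Then $W_2=\Span(\Kappa)$ is an invariant complement of $\Span(\Nu)$, and $\Kappa\subseteq\Gamma_{W_2}$ by Theorem 2 of \cite{R-T}. Hence the index is at least $4^mm!$ for the pair of Example 1.
\end{proof}

Geometrically, Corollary 3 says that every geometric fibration becomes affinely equivalent to a product fibration, with the same generic fiber, on a regular covering of degree at most $C^nn^{n/2}$.

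The second application concerns classification. By Theorem 18 of \cite{R-T-II}, a fibration with generic fiber $F$ and base group $\Delta$ is determined by a homomorphism $\Delta\to\mathrm{Isom}(F)$. By Theorem 1, the image of this homomorphism is isomorphic to the structure group. Corollary 1 thus gives the following.

\begin{corollary}
Up to affine equivalence, every geometric fibration of a compact, connected, flat $n$-orbifold, with generic fiber $F$ and base group $\Delta$, arises from a homomorphism $\Delta\to\mathrm{Isom}(F)$ whose image has order at most $C^nn^{n/2}$.
\end{corollary}

\end{document}
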